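\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fR}{\mathfrak R}
\newcommand{\R}{\mathbb R}

\title{A short proof of the flow decomposition\\ for heat equations with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Zhang and Zuazua showed that the flow of the heat equation with an analytic memory kernel is the sum of a heat-like part, a wave-like part and a smoothing remainder, and that the coefficients of the first two parts form nonzero sequences at every time. We give a short, self-contained proof. It needs a single estimate, which records the order to which the convolution powers of the kernel vanish at the origin. This estimate replaces both the derivative bounds and the unique continuation argument of the original proof. We also recover the regularity and propagation properties of the three parts.
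\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $\Omega\subset\R^n$ be a bounded domain of class $C^2$ and let $\R^+:=(0,+\infty)$. We consider the equation
\begin{equation}\label{eq}
\begin{cases}
\partial_t y(t,x)-\Delta y(t,x)+\displaystyle\int_0^t M(t-s)y(s,x)\,ds=0 &\text{in }\R^+\times\Omega,\\
y=0&\text{on }\R^+\times\partial\Omega,\\
y(0,\cdot)=y_0&\text{in }\Omega,
\end{cases}
\end{equation}
under the following hypothesis, which is in force everywhere except in Section \ref{sec-example}:
\begin{itemize}
\item[$(\mathfrak C)$] $M:[0,+\infty)\to\R$ is real analytic, the origin included, and $M\not\equiv0$.
\end{itemize}

Memory terms entered continuum mechanics with Boltzmann \cite{B} and Volterra \cite{V}. Their role in heat conduction was examined in \cite{GP}, and the general linear theory is presented in \cite{P}. They can create singularities that do not move: Hrusa and Renardy \cite{HR} exhibited stationary discontinuities in linear viscoelasticity. For \eqref{eq}, Wang, Zhang and Zuazua \cite{WZZ} described this effect through an explicit decomposition of the flow, which they then used to characterize observation sets in \cite{WZZ2}.

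Let $A:=\Delta$ with $D(A):=H^2(\Omega)\cap H^1_0(\Omega)$, and write $(f*g)(t):=\int_0^tf(t-s)g(s)\,ds$. A mild solution of \eqref{eq} is a continuous function $y$ on $[0,+\infty)$, with values in $L^2(\Omega)$ or in one of the spaces $\cH^\sigma$ below, such that
\begin{equation}\label{mild}
y(t)=e^{tA}y_0-\int_0^te^{(t-s)A}(M*y)(s)\,ds,\qquad t\ge0.
\end{equation}
It is unique by Gronwall's inequality, and Proposition \ref{prop-rep} will construct it. The flow is defined by $\varPhi(t)y_0:=y(t)$.

Our purpose is to prove the decomposition of $\varPhi(t)$, in the full form given in \cite{WZZ}, by a simpler argument.

\subsection{Main results}

The following notation is essentially that of \cite{WZZ}.
\begin{itemize}
\item Let $0<\eta_1\le\eta_2\le\cdots$ be the eigenvalues of $-A$, with orthonormal eigenfunctions $e_k$. For $\sigma\in\R$, the space $\cH^\sigma$ consists of the series $f=\sum a_ke_k$ with $\|f\|_{\cH^\sigma}^2:=\sum\eta_k^\sigma a_k^2<+\infty$. We set $\cH^{-\infty}:=\bigcup_\sigma\cH^\sigma$ and $\cH^{+\infty}:=\bigcap_\sigma\cH^\sigma$. The operator $F(-A)$ multiplies $a_k$ by $F(\eta_k)$.

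\item Let $M_1:=M$ and $M_{j+1}:=M*M_j$. The \emph{flow kernel} is
\begin{equation}\label{K}
K_M(t,s):=\sum_{j\ge1}\frac{(-s)^j}{j!}M_j(t-s),\qquad t\ge s.
\end{equation}
Negative values of $s$ are allowed.

\item For integers $l\ge0$, $N\ge1$ and real numbers $t,\eta\ge0$, put
\begin{align}
h_l(t)&:=(-1)^l\sum_{j=1}^l\binom ljM_j^{(l-j)}(t),\label{h}\\
p_l(t)&:=-h_l(0)+(-1)^{l+1}\sum_{\substack{i,j\ge1\\ 2j-l-1\le i\le j}}\binom l{j-i}M_j^{(l-j+i)}(0)\frac{(-t)^i}{i!},\label{p}\\
R_N(t,\eta)&:=\int_0^t\eta e^{-\eta s}\,\partial_s^NK_M(t,s)\,ds.\label{R}
\end{align}
In particular $h_0=0$ and $h_1=-M$. We also write $\mu_N(t):=\sum_{q=0}^N\max_{[0,t]}|M^{(q)}|$.

\item For a distribution $f$, the notation $f\in L^2_{loc}(q)$ means that $f$ is square integrable on some neighborhood of the point $q$.
\end{itemize}

The main theorem is \cite[Theorem 1.1]{WZZ}.

\begin{theorem}\label{thm-main}
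Let $N\ge2$ be an integer and let $t\ge0$. On every space $\cH^\sigma$,
\begin{equation}\label{dec}
\varPhi(t)=\cP_N(t)+\cW_N(t)+\fR_N(t),
\end{equation}
where
\begin{gather*}
\cP_N(t):=e^{tA}+e^{tA}\sum_{l=0}^{N-1}p_l(t)(-A)^{-l-1},\qquad
\cW_N(t):=\sum_{l=0}^{N-1}h_l(t)(-A)^{-l-1},\\
\fR_N(t):=R_N(t,-A)(-A)^{-N-1}.
\end{gather*}
Furthermore,
\begin{equation}\label{nontrivial}
\sum_{l\ge1}|h_l(t)|>0\quad\text{and}\quad\sum_{l\ge1}|p_l(t)|>0.
\end{equation}
\end{theorem}

The next three statements, which are \cite[Theorems 1.2--1.4]{WZZ}, describe the components and their effect on the flow.

\begin{theorem}\label{thm-comp}
Let $N\ge2$, $\sigma\in\R$ and $x_0\in\Omega$.
\begin{enumerate}
\item[(i)] For $t>0$, the operator $\cP_N(t)$ maps $\cH^{-\infty}$ into $\cH^{+\infty}$.
\item[(ii)] Let $y_0\in\cH^{-\infty}$. If $\cW_N(\cdot)y_0\notin L^2_{loc}(t,x_0)$ for one $t>0$, then the same is true for all $t>0$.
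\item[(iii)] If $y_0\in\cH^\sigma$, then $\fR_N(\cdot)y_0\in C([0,+\infty);\cH^{\sigma+2N+2})$, whereas $A^{-j}e^{\cdot A}y_0$ and $A^{-j}y_0$ lie in $C([0,+\infty);\cH^{\sigma+2j})$ for $0\le j\le N$. In addition, $R_N(\cdot,-A)\in C(\R^+;\cL(\cH^\sigma))$ and
\begin{equation}\label{Rbound}
\|R_N(t,-A)\|_{\cL(\cH^\sigma)}\le e^t\big(e^{N(1+t)\mu_N(t)}-1\big),\qquad t\ge0.
\end{equation}
\item[(iv)] For $y_0\in\cH^{-\infty}$ and $t>0$,
\[
\varPhi(\cdot)y_0\notin L^2_{loc}(t,x_0)\iff\cW_N(\cdot)y_0\notin L^2_{loc}(t,x_0)\iff A^{-2}y_0\notin L^2_{loc}(x_0).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-high}
Let $N\ge2$. The following limits hold as $k\to+\infty$.
\begin{enumerate}
\item[(i)] The $L^2(\Omega)$-norms of $\varPhi(0)e_k$, $\cP_N(0)e_k$ and $\cW_N(0)e_k$ tend to $1$, $1$ and $0$, respectively. Also $\fR_N(0)=0$.
\item[(ii)] Let $t>0$. The $\cH^\sigma$-norms of $\varPhi(t)e_k$ and $\cW_N(t)e_k$ tend to $|M(t)|$ if $\sigma=4$, and to $0$ if $\sigma<4$. That of $\cP_N(t)e_k$ tends to $0$ for every $\sigma$, and that of $\fR_N(t)e_k$ tends to $0$ for $\sigma<2N+2$.
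\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-smooth}
Let $\sigma\in\R$.
\begin{enumerate}
\item[(i)] With a constant $C_0$ depending only on $\Omega$, we have for $\alpha\in[0,4]$ and $t>0$
\[
\|\varPhi(t)\|_{\cL(\cH^\sigma,\cH^{\sigma+\alpha})}\le C_0\,t^{-\alpha/2}e^{2(1+t)(1+\mu_2(t))}.
\]
\item[(ii)] If $\alpha\ge0$ and $\varPhi(t)\in\cL(\cH^\sigma,\cH^{\sigma+\alpha})$ for all small $t>0$, then $\alpha\le4$ and
\[
\liminf_{t\to0^+}t^{\alpha/2}\|\varPhi(t)\|_{\cL(\cH^\sigma,\cH^{\sigma+\alpha})}>0.
\]
\item[(iii)] The inclusion $\varPhi(\cdot)y_0\in C(\R^+;\cH^{\sigma+\alpha})$ holds for all $y_0\in\cH^\sigma$ when $\alpha=4$. For each $\alpha>4$ it fails for some $y_0\in\cH^\sigma$.
\end{enumerate}
\end{theorem}

\begin{remark}
We compare our argument with that of \cite{WZZ}, which is the only earlier proof known to us.
\begin{itemize}
\item[(a1)] Three parts of the original proof of Theorem \ref{thm-main} are no longer needed. The first is a family of bounds on all derivatives of the iterated convolutions and of $K_M$ \cite[Lemma 2.1, Proposition 2.2 and Appendix]{WZZ}. The second is a unique continuation theorem for $K_M$, obtained by estimating all powers of a Volterra operator built from $M$ and then inverting the resulting equation \cite[Proposition 2.4]{WZZ}. The third is the reduction to a family of ODEs with memory, solved by inverting another Volterra operator \cite[Section 3]{WZZ}.

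\item[(a2)] The new point is to keep track of the order $m$ of the zero of $M$ at the origin. The inequality
\[
|M_j(z)|\le C^j|z|^{m+j-1}
\]
has a one-line induction proof and serves three purposes. It makes $K_M$ analytic, it gives the range of summation in \eqref{p}, and it shows that the first term of \eqref{K} dominates all the others near $s=t$. The last fact yields \eqref{nontrivial}. The representation of the flow is then checked by substitution, directly for the semigroup.

\item[(a3)] Several ideas come from \cite{WZZ}: the representation of $\varPhi$ through $K_M$, the extension of convolutions to a convex complex domain, and the integration by parts with the identification of its boundary terms. A series of the same type as \eqref{K} appears earlier in the work of Halanay and Pandolfi \cite{HP}. In Section \ref{sec-comp}, averaging in time, elliptic regularity and Weyl's law are used as in \cite{WZZ}. No result of these papers is assumed.
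\end{itemize}
\end{remark}

\subsection{Plan of the paper}

Sections \ref{sec-kernel} and \ref{sec-dec} contain the complete proof of Theorem \ref{thm-main}. Theorems \ref{thm-comp}--\ref{thm-smooth} are derived in Section \ref{sec-comp}. Section \ref{sec-example} gives an example with a non-analytic kernel, and Section \ref{sec-conc} records two by-products of the proof.

\section{The flow kernel}\label{sec-kernel}

By $(\mathfrak C)$, there is a least integer $m\ge0$ with $M^{(m)}(0)\ne0$. The following lemma is the only estimate needed for Theorem \ref{thm-main}.

\begin{lemma}\label{lem-key}
For each $T>0$ there are a complex neighborhood $U$ of $[0,T]$ and a constant $C$ such that every $M_j$ extends holomorphically from $[0,T]$ to $U$, with
\begin{equation}\label{key}
|M_j(z)|\le C^j|z|^{m+j-1},\qquad z\in U,\ j\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Take $U:=\{z\in\mathbb C:\operatorname{dist}(z,[0,T])<\delta\}$, with $\delta$ so small that $M$ is holomorphic near $\overline U$. Let $C$ bound both $|M(z)|$ and $|z^{-m}M(z)|$ on $U$. Then \eqref{key} holds for $j=1$. Since $U$ is convex and contains $0$, the formula
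\[
M_{j+1}(z)=z\int_0^1M\big((1-\theta)z\big)M_j(\theta z)\,d\theta
\]
extends $M_{j+1}$ holomorphically once $M_j$ has been extended. It also gives $|M_{j+1}(z)|\le|z|\cdot C\cdot C^j|z|^{m+j-1}$, which completes the induction.
\end{proof}

The next proposition collects what we shall use about $K_M$.

\begin{proposition}\label{prop-K}
The kernel $K_M$ is real analytic on $\{t\ge s\}$. For each $t\ge0$:
\begin{enumerate}
\item[(i)] $\partial_s^lK_M(t,0)=h_l(t)$ and $\partial_s^lK_M(t,t)=-p_l(t)$ for all $l\ge0$;
\item[(ii)] the function $K_M(t,\cdot)$ is not constant on $(-\infty,t]$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{key}, the series \eqref{K} converges locally uniformly on $\{(t,s)\in\mathbb C^2:t-s\in U\}$, and $T$ is arbitrary. By Weierstrass' theorem, $K_M$ is analytic and the series can be differentiated term by term. Leibniz' rule gives
\begin{equation}\label{leibniz}
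\partial_s^lK_M(t,s)=(-1)^l\sum_{j\ge1}\ \sum_{i=\max\{0,j-l\}}^j\binom l{j-i}M_j^{(l-j+i)}(t-s)\frac{(-s)^i}{i!}.
\end{equation}

(i) At $s=0$ only the terms with $i=0$ remain, and their sum is $h_l(t)$. At $s=t$ the terms with $i=0$ add up to $h_l(0)$. By \eqref{key}, $M_j$ vanishes at the origin to order at least $j-1$. So at $s=t$ we may restrict the other terms to $l-j+i\ge j-1$, a condition which implies $i\ge j-l$. This is the range of summation in \eqref{p}, and the total is $-p_l(t)$.

(ii) By \eqref{key}, as $r\to0^+$,
\begin{equation}\label{leading}
\begin{aligned}
K_M(t,t-r)&=(r-t)\Big(M(r)+\sum_{j\ge2}\frac{(r-t)^{j-1}}{j!}M_j(r)\Big)\\
&=(r-t)\Big(\frac{M^{(m)}(0)}{m!}\,r^m+O(r^{m+1})\Big).
\end{aligned}
\end{equation}
This is nonzero for all small $r>0$, whether $t>0$ or $t=0$. On the other hand, $K_M(t,0)=0$.
\end{proof}

\section{Decomposition of the flow}\label{sec-dec}

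Fix $\sigma\in\R$ and $y_0\in\cH^\sigma$. All integrals in this section are taken in $\cH^\sigma$, where $e^{tA}$ is a $C_0$ semigroup and $A^{-1}$ is bounded. We first express the flow through $K_M$.

\begin{proposition}\label{prop-rep}
The mild solution of \eqref{eq} exists and is given by
\begin{equation}\label{rep}
\varPhi(t)y_0=e^{tA}y_0+\int_0^tK_M(t,s)e^{sA}y_0\,ds,\qquad t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
u_j(t):=\frac{(-t)^j}{j!}e^{tA}y_0,\qquad v_0:=u_0,\qquad v_j:=M_j*u_j\quad(j\ge1).
\]
The right-hand side of \eqref{rep} is $y:=\sum_{j\ge0}v_j$, and by \eqref{key} this series converges uniformly on bounded time intervals.

Let $(Jf)(t):=\int_0^te^{(t-s)A}f(s)\,ds$. The semigroup law gives $Ju_j=-u_{j+1}$. By Fubini's theorem, $J$ commutes with convolution by scalar functions. Hence
\[
J(M*v_j)=M_{j+1}*Ju_j=-v_{j+1},\qquad j\ge0.
\]
Summing over $j$ yields $J(M*y)=v_0-y$, which is \eqref{mild}.
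\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $t\ge0$ and set
\[
I_l:=\int_0^t\partial_s^lK_M(t,s)\,e^{sA}(-A)^{-l}y_0\,ds,\qquad l\ge0.
\]
We have $e^{sA}(-A)^{-l}y_0=-\frac d{ds}e^{sA}(-A)^{-l-1}y_0$. One integration by parts and Proposition \ref{prop-K}(i) therefore give
\[
I_l=\big(h_l(t)+p_l(t)e^{tA}\big)(-A)^{-l-1}y_0+I_{l+1}.
\]
Since $\varPhi(t)y_0=e^{tA}y_0+I_0$, adding these identities for $0\le l\le N-1$ leads to
\begin{equation}\label{abstract}
\varPhi(t)y_0=\cP_N(t)y_0+\cW_N(t)y_0+I_N.
\end{equation}
By \eqref{R}, the $k$-th Fourier coefficient of $I_N$ is $R_N(t,\eta_k)\eta_k^{-N-1}$ times that of $y_0$. Thus $I_N=\fR_N(t)y_0$, and \eqref{dec} follows.

By Proposition \ref{prop-K}, the function $K_M(t,\cdot)$ is analytic and non-constant on $(-\infty,t]$. So at every point of this interval it has a nonzero derivative of some order $l\ge1$. Its derivatives are $h_l(t)$ at $s=0$ and $-p_l(t)$ at $s=t$. This proves \eqref{nontrivial}.
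\end{proof}

\section{Analysis of the components}\label{sec-comp}

We shall use two elementary facts about functions of $-A$. First,
\begin{equation}\label{mult}
\|F(-A)\|_{\cL(\cH^\sigma,\cH^{\sigma+\alpha})}=\sup_k\eta_k^{\alpha/2}|F(\eta_k)|.
\end{equation}
Second, dominated convergence gives:
\begin{itemize}
\item[(D)] If $F(t,\eta_k)$ is continuous in $t$ on an interval $I$ for each $k$, and $\sup_k\eta_k^{\alpha/2}|F(t,\eta_k)|$ is locally bounded on $I$, then $F(\cdot,-A)y_0\in C(I;\cH^{\sigma+\alpha})$ for every $y_0\in\cH^\sigma$.
\end{itemize}

\subsection{Two lemmas}

The first lemma supplies the explicit constants in Theorems \ref{thm-comp} and \ref{thm-smooth}.

\begin{lemma}\label{lem-bound}
For $N\ge1$ and $0\le s\le t$,
\[
|\partial_s^NK_M(t,s)|\le B_N(t):=e^t\big[(1+\mu_N(t))^Ne^{t\mu_N(t)}-1\big].
\]
\end{lemma}

\begin{proof}
Write $\mu:=\mu_N(t)$. We claim that $|M_j^{(q)}(r)|\le e^r\mu^j$ for $0\le q\le N$ and $0\le r\le t$. This is clear for $j=1$. It passes from $j$ to $j+1$ because
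\[
M_{j+1}^{(q)}=\sum_{i=0}^{q-1}M^{(i)}(0)M_j^{(q-1-i)}+M^{(q)}*M_j
\qquad\text{and}\qquad\int_0^re^\rho\,d\rho\le e^r.
\]
Inserting the claim in \eqref{leibniz} and putting $q=j-i$, we get
\[
|\partial_s^NK_M(t,s)|\le e^t\Big[\sum_{q=0}^N\binom Nq\mu^q\sum_{i\ge0}\frac{(t\mu)^i}{i!}-1\Big]=B_N(t).\qedhere
\]
\end{proof}

The second lemma locates the singularities of $\cW_N$. Since $C_c^\infty(\Omega)\subset\cH^{+\infty}$, each element of $\cH^{-\infty}$ defines a distribution on $\Omega$, and $A$ acts on these distributions as $\Delta$. We recall the interior regularity of the Laplacian: if $v$ is a distribution and $\Delta v\in L^2_{loc}(x_0)$, then $v\in L^2_{loc}(x_0)$. Indeed, near $x_0$, the distribution $v$ differs from the Newtonian potential of a compactly supported $L^2$ function by a harmonic function.

\begin{lemma}\label{lem-sing}
Let $N\ge2$, $y_0\in\cH^{-\infty}$, $t_0>0$ and $x_0\in\Omega$. Then $\cW_N(\cdot)y_0\in L^2_{loc}(t_0,x_0)$ if and only if $A^{-2}y_0\in L^2_{loc}(x_0)$.
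\end{lemma}

\begin{proof}
The space $E:=\{f\in\cH^{-\infty}:f\in L^2_{loc}(x_0)\}$ is invariant under $A^{-1}$, by interior regularity. With $u:=A^{-2}y_0$ we have
\[
\cW_N(t)y_0=-M(t)u+\sum_{l=2}^{N-1}h_l(t)(-A)^{1-l}u.
\]
So $u\in E$ implies $\cW_N(\cdot)y_0\in L^2_{loc}(t_0,x_0)$.

Conversely, suppose that $\cW_N(\cdot)y_0\in L^2(I\times\omega)$, where $I\times\omega$ is an open neighborhood of $(t_0,x_0)$. By $(\mathfrak C)$ there is $\varphi\in C_c^\infty(I)$ with $\int\varphi M\,dt=-1$. Integrating against $\varphi$ shows that $f:=u+\sum_{i=1}^{N-2}c_iA^{-i}u\in E$ for some constants $c_i$. For all large integers $q$ we have $A^{-q}u\in L^2(\Omega)\subset E$. The identity
\[
A^{-q}u=A^{-q}f-\sum_{i=1}^{N-2}c_iA^{-q-i}u
\]
then gives $A^{-q}u\in E$ for every $q\ge0$, by descending induction. In particular $u\in E$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-comp}--\ref{thm-smooth}}

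\begin{proof}[Proof of Theorem \ref{thm-comp}]
(i) The factor $e^{-t\eta}$ decays faster than any power of $\eta$. By (D), $\cP_N(\cdot)y_0$ is therefore continuous from $\R^+$ into every $\cH^\sigma$ whenever $y_0\in\cH^{-\infty}$.

(ii) This follows from Lemma \ref{lem-sing}, since the condition on $A^{-2}y_0$ does not involve $t_0$.

(iii) Lemma \ref{lem-bound} and $\int_0^t\eta e^{-\eta s}ds\le1$ give $|R_N(t,\eta)|\le B_N(t)$. As $(1+\mu)^Ne^{t\mu}\le e^{N(1+t)\mu}$ for $\mu\ge0$, the bound \eqref{Rbound} follows from \eqref{mult}. The three continuity statements involving $y_0$ follow from (D). Finally, let $0<t_1\le t_2$. Using $\eta e^{-\eta s}\le1/t_1$ for $s\ge t_1$, we find
\[
\sup_{\eta>0}|R_N(t_2,\eta)-R_N(t_1,\eta)|
\le\max_{0\le s\le t_1}\big|\partial_s^NK_M(t_2,s)-\partial_s^NK_M(t_1,s)\big|+\frac{t_2-t_1}{t_1}B_N(t_2).
\]
Since $\partial_s^NK_M$ is uniformly continuous on compact sets, $R_N(\cdot,-A)$ is continuous in norm on $\R^+$.

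(iv) Let $y_0\in\cH^\sigma$ and choose $N'\ge2$ with $\sigma+2N'+2\ge0$. By (iii) and the proof of (i),
\[
\varPhi(\cdot)y_0-\cW_{N'}(\cdot)y_0=\cP_{N'}(\cdot)y_0+\fR_{N'}(\cdot)y_0\in C(\R^+;L^2(\Omega)).
\]
It remains to apply Lemma \ref{lem-sing} with $N'$ and with $N$.
\end{proof}

By \eqref{rep}, we have $\varPhi(t)=w(t,-A)$, where $w(t,\eta):=e^{-\eta t}+\int_0^tK_M(t,s)e^{-\eta s}ds$.

\begin{proof}[Proof of Theorem \ref{thm-high}]
Fix $t\ge0$. The operators $\cP_N(t)$, $\cW_N(t)$ and $\fR_N(t)$ multiply $e_k$ by
\[
e^{-t\eta_k}\big(1+O(\eta_k^{-1})\big),\qquad-M(t)\eta_k^{-2}+O(\eta_k^{-3}),\qquad O(\eta_k^{-N-1}),
\]
respectively. Since $N\ge2$, it follows that
\begin{equation}\label{asym}
w(t,\eta_k)=-M(t)\eta_k^{-2}+O(\eta_k^{-3})\qquad\text{for each fixed }t>0.
\end{equation}
All the assertions now follow from $\|e_k\|_{\cH^\sigma}=\eta_k^{\sigma/2}$, $w(0,\eta)=1$ and $R_N(0,\eta)=0$.
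\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
Since $K_M(t,0)=0$, Lemma \ref{lem-bound} gives $|K_M(t,s)|\le sB_1(t)$ for $0\le s\le t$. Hence
\begin{equation}\label{gap}
|w(t,\eta)-e^{-\eta t}|\le B_1(t)\,\eta^{-2},\qquad\eta>0.
\end{equation}

(i) Let $a:=\alpha/2\in[0,2]$, so that $x^a\le e^x$ for all $x\ge0$. For $\eta\ge\eta_1$, \eqref{gap} yields
\[
(t\eta)^a|w(t,\eta)|\le1+e^t\eta^{a-2}B_1(t)\le(2+\eta_1^{-2})\,e^{2t+(1+t)\mu_1(t)}.
\]
By \eqref{mult}, we can take $C_0=2+\eta_1^{-2}$.

(ii) If $\alpha>4$ and $M(t)\ne0$ with $t>0$, then \eqref{mult} and \eqref{asym} show that $\varPhi(t)\notin\cL(\cH^\sigma,\cH^{\sigma+\alpha})$. By $(\mathfrak C)$ there are arbitrarily small such $t$, so the hypothesis forces $\alpha\le4$. Next, Weyl's law $\eta_k\sim c\,k^{2/n}$, with $c>0$ \cite[Theorem XIII.78]{RS}, implies $\eta_{k+1}/\eta_k\to1$. Thus for every small $t$ some $\eta_k$ lies in $[1/t,2/t]$. For this $k$, \eqref{gap} gives
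\[
(t\eta_k)^{\alpha/2}|w(t,\eta_k)|\ge e^{-2}-t^2B_1(t).
\]
The right-hand side tends to $e^{-2}$ as $t\to0^+$, and we conclude by \eqref{mult}.

(iii) The case $\alpha=4$ follows from (i) and (D). Let $\alpha>4$ and choose $t>0$ with $M(t)\ne0$. We saw that $\varPhi(t)$ is not bounded from $\cH^\sigma$ to $\cH^{\sigma+\alpha}$. By the closed graph theorem, $\varPhi(t)y_0\notin\cH^{\sigma+\alpha}$ for some $y_0\in\cH^\sigma$.
\end{proof}

\section{An example}\label{sec-example}

It is asked in \cite[Section 6]{WZZ} whether \eqref{nontrivial} and parts (ii) and (iv) of Theorem \ref{thm-comp} remain true for nonzero $C^\infty$ kernels. Without a further hypothesis they do not.

Let $M$ be smooth, equal to zero on $[0,1]$, and nonzero at some $t_0>1$. Every $M_j$ vanishes on $[0,1]$. By \eqref{h} and \eqref{p}, all the $h_l$ vanish on $[0,1]$ and all the $p_l$ vanish identically. So \eqref{nontrivial} fails. Now take $y_0:=A^2\delta_{x_0}\in\cH^{-\infty}$. Then $\cW_2(t)y_0=-M(t)\delta_{x_0}$ is not square integrable near $(t_0,x_0)$, but it is zero for $t<1$. So (ii) and (iv) fail as well.

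\section{Conclusions and further comments}\label{sec-conc}

Theorem \ref{thm-main} has been reduced to the inequality \eqref{key}, a substitution and an integration by parts. The proof also gives the following.

\begin{itemize}
\item \emph{The first nonzero coefficient.} It can be read off from \eqref{leading} and Proposition \ref{prop-K}(i). For $t>0$, the first nonzero term of $\{p_l(t)\}_{l\ge0}$ is $p_m(t)=(-1)^mtM^{(m)}(0)$. For $t=0$, the first nonzero terms of the two sequences are $p_{m+1}(0)=-h_{m+1}(0)=(-1)^m(m+1)M^{(m)}(0)$.

\item \emph{Other generators.} In Section \ref{sec-dec}, eigenfunctions were used only to rewrite $I_N$ in terms of $R_N$. The decomposition \eqref{abstract}, with the same coefficients, therefore holds whenever $A$ generates a $C_0$ semigroup on a Banach space and has a bounded inverse.
\end{itemize}

\end{document}
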